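\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\bpp}{\mathrm{BPP}}
\newcommand{\szk}{\mathrm{SZK}}
\newcommand{\ppoly}{\mathrm{P/poly}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\bits}{\{0,1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bayesian opinion exchange is hard on typical signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computations of Bayesian agents who receive private signals about a binary state and exchange opinions on a network. H\k{a}z\l{}a, Jadbabaie, Mossel and Rahimian (COLT 2019) proved that these computations are $\pspace$-hard when agents announce binary actions, using histories of exponentially small probability. They left open whether hardness holds on signals of non-negligible probability, and whether $\pspace$-hardness holds at all when agents announce their beliefs.

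We answer both questions affirmatively. For binary actions, we construct networks in which a Bayesian observer learns the state with probability $1-o(1)$, while no polynomial-time algorithm with the same information does noticeably better than a coin toss, unless $\pspace=\bpp$. If all signals are identically distributed with a fixed accuracy, the same holds on an event of constant probability. For revealed beliefs, we show that it is $\pspace$-hard to approximate a belief to a small constant additive error, even on $51\%$ of the histories.
\end{abstract}

\section{Introduction}
How rational individuals learn from one another's opinions is a basic question of economic theory, going back to Aumann \cite{Aum76} and to Geanakoplos and Polemarchakis \cite{GP82}. In the standard network model \cite{PK90,GK03}, agents receive private signals that are independent given an unknown state $\theta\in\bits$. In each round, every agent computes her posterior and makes an announcement to her neighbors. In the {\em binary action} model she announces the more likely state. In the {\em revealed belief} model she announces the posterior itself.

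The model presumes that the agents can compute these posteriors. H\k{a}z\l{}a, Jadbabaie, Mossel and Rahimian \cite{HJMR19,HJMR21} showed that doing so is $\pspace$-hard for binary actions and $\#\mathrm{P}$-hard for revealed beliefs. Their reductions present an observer with an exponentially unlikely history, which forces the hidden signals to satisfy many constraints. This is compatible with an efficient rule that acts optimally on almost all the histories that occur, and such a rule would lose almost no utility. They asked for hardness, even $\mathrm{NP}$-hardness, on signals of non-negligible probability. They also asked whether $\pspace$-hardness extends to revealed beliefs.

Our first result answers the first question. All probabilities are over the state and the signals, drawn as the model prescribes.

\begin{theorem}[Informal]\label{thm:inf1}
For every inverse polynomial $\eta=\eta(n)$, there are binary action networks of size $\poly(n)$ in which a Bayesian observer guesses $\theta$ with probability at least $1-2\eta$, but no polynomial-time algorithm, given the network and the observer's history, achieves probability $1/2+2\eta$ on all of them unless $\pspace=\bpp$. If all signals must have the same fixed accuracy $p$, this holds conditioned on an event whose probability is a positive constant depending only on $p$.
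\end{theorem}

Unless $\pspace\subseteq\ppoly$, the conclusion also holds for one explicit sequence of networks against polynomial-size circuits. So unlimited preprocessing of the network does not help.

Our starting point is an idea of Bhattacharyya, Gayen, Kandasamy, Raval and Vinodchandran \cite{BGKRV21}. To show that marginals of Bayes nets are hard to evaluate even up to total variation error, they run a circuit forward on random inputs, regard its gates as the nodes of a Bayes net, and hide everything except the outputs. No unlikely event is conditioned on, and hardness is inherited from the Statistical Difference problem. The obstacle to using this idea here is that we cannot choose the gates. Every agent announces her best guess of $\theta$, so even a NOT gate seems to require irrational behavior.

We overcome this with rare alarms. An agent can rule out an alarm only when one of her inputs is $0$, and we arrange for this small piece of evidence to outweigh what the inputs themselves say about $\theta$. With high probability she then computes a NAND. This carries the reduction of \cite{BGKRV21} over to social networks, and gives hardness for statistical zero knowledge ($\szk$) even when all the other agents have easy decisions. When the inputs of the same gadget are hidden from the agent, it evaluates a quantifier, which gives $\pspace$.

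Revealed beliefs need a different construction, because an exact posterior exposes arbitrarily small leaks of information. Our second result answers the second question, again on typical signals.

\begin{theorem}[Informal]\label{thm:inf2}
In the revealed belief model, it is $\pspace$-hard to decide whether a belief is exponentially close to $0$ or to $1$. Moreover, for some constant $c>0$, no polynomial-time algorithm estimates beliefs within $\pm c\eta^2$ with probability $1/2+2\eta$ on every network, unless $\pspace=\bpp$.
\end{theorem}

The formal statements and proofs are in Sections~\ref{sec:binary} and~\ref{sec:belief}.

\begin{remark}
{\em An inverse polynomial advantage cannot be excluded in Theorem~\ref{thm:inf1}. If the observer has accuracy $3/4$ and $N$ signals can reach her, then one of them alone gives accuracy $1/2+1/(4N)$. An agent is at least as accurate as anyone she observes, so copying a suitable neighbor achieves this too. We also note that our networks are designed rather than random, that they run for polynomially many rounds, and that many of their agents have no private signal.}
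\end{remark}

\subsection{Related Work}
The closest work is \cite{HJMR19,HJMR21}. We take from it the use of layers of uninformed agents to control timing, the use of observed signals to shift an agent's threshold, and the plan of treating one quantifier at each level of reasoning about other agents. On the positive side, efficient algorithms are known for trees \cite{KT13} and for Gaussian signals with revealed beliefs \cite{MOT16}, and Aaronson \cite{Aar05} bounded the cost of reaching approximate agreement.

Sahai and Vadhan \cite{SV03} proved that Statistical Difference is complete for $\szk$. Besides its use in \cite{BGKRV21}, it was recently applied to Bayesian decision problems by Liu \cite{Liu26}. Inducing a utility maximizer to report the answer to a hard problem is the theme of rational proofs \cite{AM12}. There the designer chooses the reward, whereas here every agent only wants to guess $\theta$. Section~\ref{sec:belief} uses the standard cryptographic device of hiding a bit by adding a random integer from a long interval.

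\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.} The state $\theta$ is a uniform bit, and $P_0,P_1$ denote probability conditioned on its two values. The likelihood ratio of an event $E$ is $\LR(E)=P_1(E)/P_0(E)$. For an agent $u$, we write $\LR_u$ for the likelihood ratio of what she has observed, and $\Lambda_u=\ln\LR_u$. Her belief that $\theta=1$ is $\LR_u/(1+\LR_u)$. Total variation distance is denoted by $\tv$.

\begin{definition}[Opinion exchange]
A network is a directed graph that specifies whom each agent observes. Some agents, the {\em sources}, receive a binary signal with given rational laws under $P_0$ and $P_1$. The signals are independent given $\theta$. The graph and the laws are common knowledge. At each time $t=0,1,\dots$, an agent conditions on her signal, if any, and on all earlier announcements of the agents she observes. In the {\em binary action} model she announces $1$ if $\LR_u>1$ and $0$ otherwise. In the {\em revealed belief} model she announces her belief, or equivalently $\LR_u$.
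\end{definition}

We describe our networks in {\em one-shot} form: the graph is acyclic, sources observe nobody, and each agent announces once, after those she observes. The announcements that an agent observes form her {\em view}. A source whose two laws differ reveals her signal in either model, so we speak of observing the signal itself.

\begin{claim}\label{claim:layers}
A one-shot network with a designated observer can be converted in polynomial time into a network and a time $t$ such that the observer's history at time $t$ consists of fixed symbols and her one-shot view. The new network may be taken directed or undirected.
\end{claim}
\begin{proof}
Put the sources in layer $0$ and every other agent in a layer above those she observes. Subdivide edges by relay agents so that all edges join consecutive layers. A relay's belief is the conditional expectation of her predecessor's belief given the predecessor's announcement. Hence she repeats that announcement, in either model. By induction on $t$, agents in layers above $t$ make fixed announcements up to time $t$, and agents in layer $t$ make their one-shot announcements at time $t$. The induction is unchanged if edges are undirected.
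\end{proof}

\begin{definition}[Clone]
Let $b$ be an agent and $S$ a set of signals on which her observations do not depend. The {\em clone of $b$ with $S$} is a new agent who observes $S$ and everyone whom $b$ observes. If $b$ is a source, the clone observes $S$ and $b$. By conditional independence, the clone's likelihood ratio is $\LR_b$ times that of the observed value of $S$.
\end{definition}

We use three known results. A {\em quantified formula} is a prenex Boolean formula with a 3-CNF matrix, possibly with free variables.

\begin{fact}[\cite{SM73}]\label{fact:qbf}
Deciding closed quantified formulas is $\pspace$-complete. For every $f\in\pspace$, a quantified formula with $n$ free variables that computes $f$ on $\bits^n$ can be constructed in time $\poly(n)$.
\end{fact}

\begin{fact}[\cite{STV01,TV07}]\label{fact:avg}
For every $c>0$ there is an $f\in\pspace$ such that, if polynomial-size circuits agree with $f$ on a $1/2+n^{-c}$ fraction of $\bits^n$ for all large $n$, then $\pspace\subseteq\ppoly$.
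\end{fact}

\begin{fact}[\cite{SV03}]\label{fact:sd}
Given circuits $C_0,C_1$, it is $\szk$-hard to decide whether their output distributions on uniform inputs have distance $\tv\ge0.99$ or $\tv\le0.01$.
\end{fact}

\subsection{Knowledge Circuits}
Our binary action networks simulate the following kind of circuit.

\begin{definition}[Knowledge circuit]
The nodes of a knowledge circuit are input bits, in stage $0$, and gates, in stages $1,\dots,D$. A gate $g$ has a nonempty set $I(g)$ of {\em targets} and a set $V(g)$ of {\em visible} nodes, both from earlier stages. For uniform inputs, let $E_g$ be the event that all targets equal $1$, and let
\[\pi_g=\Pr[E_g\mid\text{the values of }V(g)].\]
We require that $\pi_g\in[0,1/2]\cup\{1\}$ always. The value of $g$ is $0$ if $\pi_g=1$, and $1$ otherwise. The {\em width} is the largest number of inputs among the ancestors of a gate.
\end{definition}

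\noindent\textbf{Example 1.} If $V(g)=I(g)$, then $g$ is the NAND of its targets. So ordinary circuits can be written as knowledge circuits.

\smallskip
\noindent\textbf{Example 2.} Suppose that node $b$ computes a function $F(r_1,\dots,r_j)$ of the first $j$ inputs. Take $I(g)=\{b\}$ and $V(g)=\{r_1,\dots,r_{j-1}\}$. Then $\pi_g\in\{0,1/2,1\}$, and $g$ computes $\neg\forall r_j\,F$. So every quantified formula is computed by a knowledge circuit of polynomial size, with one input for each variable.

\section{Hardness for Binary Actions}\label{sec:binary}

\subsection{Simulation}\label{sec:sim}
The goal of this subsection is to show the observer any chosen output $Y$ of a knowledge circuit, together with evidence about $\theta$ that is masked by another output $Z$.

\begin{theorem}\label{thm:sim}
Let $C$ be a knowledge circuit on inputs $r\in\bits^n$, with designated nodes computing a string $Y(r)$ and a bit $Z(r)$. Given $\eta>0$, one can construct in time $\poly(|C|,1/\eta)$ a binary action network and numbers $M,\delta$ such that, under each $P_\theta$, the observer's view is $\eta$-close in $\tv$ to
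\[\mathcal I_\theta=\bigl(Y(r),\ Z(r)\oplus s_1,\ \dots,\ Z(r)\oplus s_M\bigr).\]
Here $r$ is uniform, the bits $s_i$ independently equal $\theta$ with probability $(1+\delta)/2$, and their majority equals $\theta$ with probability at least $1-\eta$.
\end{theorem}

We first simulate an arbitrary knowledge circuit with $D$ stages and width at most $k$. Fix a rational $\gamma\le1/100$, and put
\[\delta=\frac{\gamma^3}{100k},\qquad \rho=\frac{1-\gamma}{1-\gamma-\gamma^2}\in[1+\gamma^2,\,1+2\gamma^2].\]

\paragraph{Signals.} Each input of the circuit is a source whose signal equals $\theta$ with probability $(1+\delta)/2$. Each stage $j\ge1$ has six {\em auxiliary} signals, shared by all its gates. We call their two values {\em loud} and {\em quiet}. Three of them are as follows.
\begin{center}
\begin{tabular}{llll}
signal & $P_0(\text{loud})$ & $P_1(\text{loud})$ & property used\\ \hline
offset $o_j$ & $\gamma+\gamma^2$ & $\gamma$ & $\LR(\text{quiet})=\rho$\\
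alarm $a_j$ & $\rho\gamma$ & $\gamma$ & $\LR(\text{loud})=1/\rho$ and $\LR(\text{quiet})>1$\\
threshold $h_j$ & $\gamma$ & $\gamma+\gamma^3/4$ & $\LR(\text{quiet})=:\tau\in[1-\gamma^3/3,\,1-\gamma^3/4]$
\end{tabular}
\end{center}
The other three, $\bar o_j,\bar a_j,\bar h_j$, have these laws with $P_0$ and $P_1$ exchanged. Let $Q_j$ be the event that all auxiliary signals of stages at most $j$ are quiet. Then $\LR(Q_j)=1$.

\paragraph{Agents.} For each gate $g$ of stage $j$ we add an agent, also called $g$, who observes
\begin{enumerate}
\item the agents in $V(g)$;
\item all auxiliary signals of earlier stages, and $o_j,\bar o_j,h_j$;
\item for each $b\in I(g)$, the clone of $b$ with $\{o_j,a_j\}$.
\end{enumerate}
Note that $g$ does not observe the alarm $a_j$.

For use in Section~\ref{sec:iid}, we allow the signal laws to be slightly wrong. Let $N\ge7$ be the number of sources and let $\zeta=\delta/(2N)$. A {\em perturbation} changes the probability of each value of each signal, under each state, by a factor in $[e^{-\zeta},e^{\zeta}]$. The agents know the perturbed laws. The two laws of each source remain different.

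\begin{lemma}\label{lem:gate}
Under any perturbation, the following holds on $Q_j$. The agent of every node $b$ of stage at most $j$ announces the value of $b$ on the input signals, and satisfies $|\Lambda_b|\ge\delta$ and $\Lambda_b\ge-\gamma^3$.
\end{lemma}
\begin{proof}
We use induction on $j$. Since $2\delta\le\ln\frac{1+\delta}{1-\delta}\le3\delta$, and a perturbation changes the log-likelihood ratio of one signal by at most $2\zeta$, the claim holds for inputs.

Let $g$ be a gate of stage $j$. Suppose that $Q_{j-1}$ holds and $o_j$ is quiet, and consider the clone of a target $b$. If $a_j$ is quiet, her log-likelihood ratio is at least $-\gamma^3+\ln\rho-4\zeta>0$, so she announces $1$. If $a_j$ is loud, the offset and the alarm cancel. Her log-likelihood ratio is then within $4\zeta<\delta$ of $\Lambda_b$, so she announces the value of $b$. Thus all the clones announce $1$ if and only if $a_j$ is quiet or $E_g$ holds.

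Now take a signal profile in $Q_j$, and let $v$ be the values of $V(g)$ on it. The set of profiles that give $g$ the same view is exactly
\[H=Q_{j-1}\cap\{o_j,\bar o_j,h_j\text{ quiet}\}\cap\{V(g)=v\}\cap\bigl(\{a_j\text{ quiet}\}\cup E_g\bigr),\]
where $\{V(g)=v\}$ and $E_g$ refer to values in the circuit. If the inputs were uniform and there were no perturbation, $\LR(H)$ would equal
\[R=\tau\cdot\frac{1-\gamma(1-\pi_g)}{1-\rho\gamma(1-\pi_g)}.\]
If $\pi_g=1$, then $\ln R=\ln\tau\in[-\gamma^3/2,-\gamma^3/4]$. If $\pi_g\le1/2$, the fraction is at least $1+(\rho-1)\gamma/2\ge1+\gamma^3/2$, so $\ln R\ge\gamma^3/8$.

The event $H$ involves at most $k$ inputs, so their bias changes $\ln\LR(H)$ by at most $k\ln\frac{1+\delta}{1-\delta}\le3k\delta$. The perturbation changes it by at most $2N\zeta=\delta$. Hence $|\Lambda_g-\ln R|\le0.04\gamma^3$, which gives all three assertions for $g$.
\end{proof}

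A NOT gate thus contradicts the agent she observes almost always. This is rational because it costs her only $O(\delta)$ in accuracy, and she gains more than that on the rare profiles with a loud signal.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Add inputs $s_1,\dots,s_M$ to $C$, and compute all the bits $Z\oplus s_i$ in parallel by three further stages of NAND gates. The new circuit has $D\le|C|+3$ stages and width at most $k=n+1$. Neither bound depends on $M$. So we may first choose $\gamma\le\min(1/100,\eta/(36D))$, which fixes $\delta$, and then an odd $M\ge2\delta^{-2}\ln(1/\eta)$. Hoeffding's inequality gives the claim about the majority.

Build the network above, and let the observer observe the agents for $Y$ and for the bits $Z\oplus s_i$. The event $Q_D$ fails with probability at most $12\gamma D\le\eta/3$. On $Q_D$ these agents announce the correct values, by Lemma~\ref{lem:gate}. The law of $r$ is within $n\delta\le\eta/3$ of uniform. A perturbation moves the law of all the signals by at most $N\zeta\le\eta/3$. So the theorem holds, and it holds under any perturbation.
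\end{proof}

\subsection{Consequences}
A {\em rule} is a randomized algorithm that receives a network and the observer's view and outputs a bit. Its {\em accuracy} is the probability that this bit equals $\theta$. The Bayesian action has the highest accuracy of all rules.

\begin{corollary}\label{cor:pspace}
Fix $c>0$ and let $\eta=n^{-c}$. The Bayesian observer has accuracy at least $1-2\eta$ in each of the following networks, which are constructible in time $\poly(n)$.
\begin{enumerate}
\item There is a network for each closed quantified formula of size $n$, such that a polynomial-time rule with accuracy $1/2+2\eta$ on all of them implies $\pspace=\bpp$.
\item There is one network for each $n$, such that polynomial-size circuits with accuracy $1/2+2\eta$ for all large $n$ imply $\pspace\subseteq\ppoly$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $f(x)$ be given by a quantified formula. Apply Theorem~\ref{thm:sim} to the circuit of Example 2, with $Y=x$ and $Z=f(x)$. The majority of the last $M$ bits of the view, XORed with $f(x)$, has accuracy at least $1-2\eta$. Hence so does the Bayesian action.

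Suppose that a rule $\mathcal A$ has accuracy $1/2+2\eta$. Its accuracy on $\mathcal I_\theta$ is then at least $1/2+\eta$. Given a uniform $x$, draw a uniform bit $b$, and bits $t_1,\dots,t_M$ that independently equal $b$ with probability $(1+\delta)/2$. Define $\theta=b\oplus f(x)$. Then $\theta$ is uniform, and $(x,t)$ has law $\mathcal I_\theta$ given $\theta$. Therefore
\[\Pr[\mathcal A(x,t)\oplus b=f(x)]\ge1/2+\eta,\]
and the experiment can be run without knowing $f(x)$. For part 1, $x$ is empty, and the majority of $O(\eta^{-2})$ trials decides the formula. For part 2, take $f$ from Fact~\ref{fact:avg} and fix the best choice of the randomness.
\end{proof}

It follows that predicting the observer's action with probability $1/2+4\eta$ is equally hard. Her belief $\mu$ satisfies $\E|\mu-\theta|=2\E[\mu(1-\mu)]\le4\eta$, so $|\mu-\theta|<1/6$ with probability at least $1-24\eta$. Hence it is also equally hard to estimate $\mu$ within $\pm1/3$ with probability $1/2+26\eta$.

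In these networks many agents solve hard problems. The reduction of \cite{BGKRV21} shows that the observer's problem can be hard even when nobody else's is.

\begin{corollary}
There is a class of networks in which, with probability $0.99$, all agents other than the observer announce a constant, a copy or a NAND of bits that they observe, and for which the following holds. If a polynomial-time rule comes within $1/4$ of the Bayesian accuracy on the whole class, then $\szk\subseteq\bpp$.
\end{corollary}
\begin{proof}
Given $C_0,C_1$ as in Fact~\ref{fact:sd}, apply Theorem~\ref{thm:sim} with $\eta=0.01$ to a NAND circuit with inputs $(z,r')$ and outputs $Y=C_z(r')$ and $Z=z$. On $Q_D$ the agents behave as stated. If the two distributions are far, $Z$ can be recovered from $Y$ with error at most $\eta$. The Bayesian accuracy is then at least $0.97$, and the rule has accuracy at least $0.71$ on $\mathcal I_\theta$.

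Let $S_\theta$ be the law of $(s_1,\dots,s_M)$, and identify each $C_z$ with its output law. Then $\mathcal I_0-\mathcal I_1=\frac12(C_0-C_1)\otimes(S_0-S_1)$. So if the distributions are close, $\tv(\mathcal I_0,\mathcal I_1)\le0.01$, and every rule has accuracy at most $0.505$ on $\mathcal I_\theta$. We can sample $\theta$ and $\mathcal I_\theta$ efficiently, and so tell the two cases apart.
\end{proof}

\subsection{Identically Distributed Signals}\label{sec:iid}
So far the signals were weak and had several different laws. Fix a rational $p\in(1/2,1)$, and call a signal {\em standard} if it equals $\theta$ with probability $p$ under both states. Put $\omega=p/(1-p)$.

\begin{theorem}\label{thm:iid}
Theorem~\ref{thm:sim} holds with only standard signals, after conditioning on an event $G$. This event prescribes the values of $144$ signals that the observer also observes, and $P_0(G)=P_1(G)=(p(1-p))^{72}$.
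\end{theorem}

The proof of Corollary~\ref{cor:pspace} then applies to accuracies conditioned on $G$. No rule beats the Bayesian action outside $G$. So it is $\pspace$-hard, under randomized reductions, to come within $(p(1-p))^{72}/3$ of the unconditional Bayesian accuracy.

We prove the theorem by manufacturing the weak signals in a constant number of stages.

\begin{claim}\label{claim:strong}
Consider a circuit of NAND gates of any fan-in, with $D$ stages, whose inputs are standard signals. Suppose that, for each gate, every possible value of the tuple of its arguments has likelihood ratio in $[\omega^{-2},\omega^2]$. Then there is a network with $24D$ further standard signals, and an event $G$ prescribing $12D$ of them to be $1$ and the rest to be $0$, on which an agent for each gate announces its value.
\end{claim}
\begin{proof}
Each stage gets signals $o^1,\dots,o^6,a^1,\dots,a^6$, prescribed to be $1$, and $h^1,\dots,h^{12}$, prescribed to be $0$. The prescribed outcome of a stage has likelihood ratio $1$. For a gate $g$, let $E$ be the event that all its arguments are $1$. Put $m=7+\lfloor\log_\omega\LR(E)\rfloor\in[5,9]$, or $m=7$ if $E$ is impossible. Agent $g$ observes her arguments, the added signals of earlier stages, and $o^1,\dots,o^6,h^1,\dots,h^m$. For each argument $b$ and each $i\le6$, she also observes the clone of $b$ with $\{o^i,a^i\}$.

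We show by induction that, if the stages up to hers have their prescribed outcomes, the agent of a node $b$ is correct and has $\LR_b\ge1/\omega$. This is true for inputs. Assume it for the stages before $g$, and let those stages have their prescribed outcomes. When $o^i=1$, a clone has ratio $\omega^2\LR_b>1$ if $a^i=1$, and ratio $\LR_b$ if $a^i=0$. So all the clones announce $1$ exactly when $E$ holds or all $a^i=1$. On $E$ we get $\LR_g=\LR(E)\,\omega^{6-m}\in[1/\omega,1)$. Outside $E$ we get $\LR_g\ge\omega^{-2}\omega^{6-m}\omega^6\ge\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Take the network of Theorem~\ref{thm:sim}, with $\gamma$ so small that both values of every signal have likelihood ratio in $[1/\omega,\omega]$. Consider one of its signals, and let $p_\theta$ be the probability that it is $1$ under $P_\theta$. The numbers
\[q_1=\frac{p\,p_1-(1-p)p_0}{2p-1},\qquad q_0=\frac{p\,p_0-(1-p)p_1}{2p-1}\]
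lie in $[0,1]$. Drawing a standard signal $s$ and outputting $1$ with probability $q_s$ reproduces both laws.

Let $e\in\bits^L$ consist of $L$ XORs of fresh pairs of standard signals. Its law does not depend on $\theta$, and its atoms have mass at most $(1-2p(1-p))^L$. This is at most $\gamma\zeta/2$ for some $L=O_p(\log\frac1{\gamma\zeta})$. Greedily choose sets $T_0,T_1\subseteq\bits^L$ whose masses are within $\gamma\zeta/2$ of $q_0,q_1$. Every value of the original signal has probability at least $\gamma$, so the bit $[e\in T_s]$ is a perturbation of it.

This bit has a NAND circuit of polynomial size with six stages: three for the XORs, one for negations, and two for a DNF. The arguments of each gate are a function of two standard signals, or a function of $(s,e)$. So Claim~\ref{claim:strong} applies, with $D=6$, to the disjoint union of these circuits over all the sources. Each $\LR(E)$ can be computed by enumeration in polynomial time.

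Replace each original source by the output agent of its circuit, and let all the other original agents also observe the $144$ added signals. On $G$ these agents know that $G$ holds. Conditioned on $G$, the state is uniform, and the manufactured signals are independent given the state. By induction along the network, the agents therefore act on $G$ exactly as in a perturbation of the original network. Theorem~\ref{thm:sim} was proved for all perturbations.
\end{proof}

\section{Hardness for Revealed Beliefs}\label{sec:belief}
We now turn to agents who announce their likelihood ratios.

\begin{theorem}\label{thm:belief}
Let $f(x)$ be given by a quantified formula, and let $\eta\le1/2$ be a power of two. In time polynomial in the formula size and $1/\eta$, one can construct a revealed belief network and a sampler with the following properties. On input $x$, the sampler outputs a possible view of the observer and numbers $\mu_0,\mu_1$ with $\mu_1-\mu_0\ge\eta^2/6000$, such that her belief on this view is exactly $\mu_{f(x)}$. For uniform $x$, the sampled view is $\eta$-close in $\tv$ to the true view under each state.
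\end{theorem}

\paragraph{Signals.} A signal of {\em base} $v\ne1$ is a bit that is uniform under $P_0$ and has odds $v$ under $P_1$. For $K$ a power of two, a {\em counter} of base $v$ and range $K$ is an integer $N\in\{0,\dots,K-1\}$ whose binary digits are signals of bases $v,v^2,v^4,\dots$. It is uniform under $P_0$. Its likelihood ratio is a constant times $v^N$, and the logarithm of this ratio is at most $K|\ln v|$ in absolute value.

Let $L\ge1$ be an integer and $J$ a power of two, both chosen later. Put $\lambda_k=1+1/(2^kJ)$ for $0\le k\le L$, and $\lambda=\lambda_0$. Let $q$ be the least prime above $2^LJ+1$, and let $u_0=q/(q-1)$. Call a positive rational {\em admissible} if its $q$-adic valuation is nonzero.

\begin{claim}\label{claim:indep}
If $u$ is admissible and $1\le k\le L$, then $u^{i_1}(\lambda/u)^{i_2}\lambda_k^{i_3}$ determines the integers $i_1,i_2,i_3$.
\end{claim}
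\begin{proof}
Suppose that the product is $1$. Its $q$-adic valuation gives $i_1=i_2$, so $\lambda^{i_2}\lambda_k^{i_3}=1$. Unless $i_2=i_3=0$, this makes $\lambda$ and $\lambda_k$ positive integer powers of one rational. But $(a+1)/a$ is never a proper power of a rational for a positive integer $a$, and $\lambda\ne\lambda_k$.
\end{proof}

\paragraph{The board.} We start with a vector $r$ of signals of base $\lambda$, called {\em coins}. We will add fresh counters and a growing list of agents, called the {\em board}. We also define a growing integer vector $y$, the {\em reading}, which is a function of the coins and counters, and a box of {\em regular} readings. We maintain two invariants.
\begin{enumerate}
\item[(a)] The announcements on the board determine whether $y$ is regular. For regular $y$, they are an injective, efficiently computable function of $y$ alone.
\item[(b)] For regular $y$ and all $r$, the probability $P_0(r,y)$ is a positive constant, and
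\[P_1(r,y)=c(y)\,T(r)\,P_0(r,y)\]
for an efficiently computable $c>0$ and a function $T>0$, called the {\em tilt}.
\end{enumerate}
Known constant factors may be moved between $T$ and $c$. Initially the board is empty and $T(r)=\lambda^{\sum_ir_i}$.

A {\em worker} is an agent off the board who observes the whole current board, some coins, and some earlier workers. For regular $y$ she announces $c(y)R(r)$, where
\begin{equation}\label{eq:worker}
R(r)=\E\bigl[T\mid\text{the observed coins, and the values $R'$ of the observed workers}\bigr].
\end{equation}
The expectation is over uniform coins, and $c$ and $T$ are those in force when she is added. This follows by induction from the invariants: she knows $y$, so an earlier worker's announcement tells her exactly $R'(r)$. We treat the coin $r_i$ as a worker with $R=\lambda^{r_i}$.

A Boolean function $A(r)$ is {\em available} if $A=[R=\lambda]$ for a worker whose $R$ takes values in $\{1,\lambda_k,\lambda\}$, for a known $k\in\{1,\dots,L\}$. In particular the coins are available. The next lemma turns an available bit into evidence about $\theta$ without disclosing it.

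\begin{lemma}\label{lem:device}
Let $A$ be available and $u$ admissible. By adding five counters of range $K\ge2$ and three board agents, we can multiply the tilt by $(u/\lambda)^{A(r)}$ and keep the invariants. The probability of a regular reading under $P_0$ is multiplied by $(1-1/K)^5$.
\end{lemma}
\begin{proof}
Let $b$ be the worker for $A$, and put $B=[R=\lambda_k]$, so that $R=\lambda^A\lambda_k^B$. Take counters $N_1,\dots,N_5$ of bases $u,\ \lambda/u,\ \lambda_k,\ u,\ \lambda_k$. Add to the board the clone of $b$ with $N_1,N_2,N_3$, an agent who observes only $N_1,N_4$, and an agent who observes only $N_3,N_5$. Extend the reading by
\[(y_1,\dots,y_5)=(N_1+A,\ N_2+A,\ N_3+B,\ N_4-A,\ N_5-B).\]
Call the new reading regular if the old one is regular, $y_1,y_2,y_3\in[1,K-1]$, and $y_4,y_5\in[0,K-2]$.

Suppose that the old reading is regular. Up to factors computable from it, the three announcements are
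\[u^{y_1}(\lambda/u)^{y_2}\lambda_k^{y_3},\qquad u^{y_1+y_4},\qquad\lambda_k^{y_3+y_5}.\]
By Claim~\ref{claim:indep} they determine $y_1,\dots,y_5$, whether or not these are regular. This proves (a).

For every $r$, each regular $(y_1,\dots,y_5)$ arises from exactly one value of the five counters. That value has probability $K^{-5}$ under $P_0$. Its likelihood ratio is a constant times
\[u^{N_1+N_4}(\lambda/u)^{N_2}\lambda_k^{N_3+N_5}=u^{y_1+y_4}(\lambda/u)^{y_2}\lambda_k^{y_3+y_5}\cdot(u/\lambda)^{A}.\]
This proves (b). There are $(K-1)^5$ regular extensions, which gives the last assertion.
\end{proof}

Using the lemma with $u_0$ and then $\lambda/u_0$ multiplies the tilt by $\lambda^{-A}$. Using it with $u_0$ and then $\lambda^3/u_0$ multiplies the tilt by $\lambda^{A}$. Call $\Phi(r)$ {\em expressible} if it is an integer constant plus a signed sum of available bits. We can therefore reset the initial tilt to $1$. After that, for any expressible $\Phi$, we can set the tilt to $\lambda^\Phi$, add a worker, and reset it to $1$ again.

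\begin{claim}\label{claim:avail}
Suppose that the formula for $f$ has $m$ clauses, and let $L=\lceil\log_2m\rceil+3$. With polynomially many coins, workers and uses of Lemma~\ref{lem:device}, we can make $f(x)$ available, where $x$ is a prefix of the coins, and end with tilt $1$.
\end{claim}
\begin{proof}
{\em Conjunctions.} Let $a$ be an expressible conjunction of $k$ literals on distinct coins, with $1\le k<L$, and let $\ell$ be a literal on another coin. Under tilt $\lambda^{a+\ell}$, add a worker who observes all the coins. She has $R=\lambda^{a+\ell}$. Under tilt $\lambda^a$, add a second worker who observes only the board and the first worker. Since $\Pr[a=1\mid a+\ell=1]=2^{-k}$, equation \eqref{eq:worker} gives her the values $1,\lambda_k,\lambda$ when $a+\ell=0,1,2$. So $a\wedge\ell$ is available. Literals are expressible, so every conjunction of between two and $L$ literals on distinct coins can be made available.

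{\em Quantifiers.} Let $F(r_1,\dots,r_j)$ be Boolean and expressible. Under tilt $\lambda^F$, add a worker who observes $r_1,\dots,r_{j-1}$. By \eqref{eq:worker}, her $R$ lies in $\{1,\lambda_1,\lambda\}$, and equals $\lambda$ exactly when $\forall r_j\,F$ holds. So $\forall r_j\,F$ is available. Applying this to $1-F$ makes $\exists r_j\,F$ expressible.

{\em The formula.} Repeat clauses and literals so that there are $2^{L-3}$ clauses with four literals each. Let $\ell_{ij}$ be literal $j$ of clause $i$. The matrix equals $\forall i\,\exists j\ \ell_{ij}$, where $(i,j)$ is encoded by $L-1$ new quantified variables. Take one coin for each variable, with the free variables first and the rest in the order of quantification. The new matrix is
\[\sum_{i',j'}\bigl([(i,j)=(i',j')]\wedge\ell_{i'j'}\bigr),\]
a sum of disjoint conjunctions of $L$ literals. So it can be made expressible. Now remove the quantifiers one at a time, from the inside out. A dummy outermost universal quantifier ensures that $f$ itself is available.
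\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:belief}]
Apply Claim~\ref{claim:avail}. Let $n$ be the number of coins and $d$ the number of uses of Lemma~\ref{lem:device}. Neither depends on $J$ or on the ranges. Give all these counters as range a power of two $K\in[32d/\eta,64d/\eta]$. Put $w=1+\eta^2/512$, and use the lemma once more, with $A=f(x)$, $u=wu_0$ and range $32/\eta$. Let $J$ be the least power of two such that
\[J\ge4096/\eta^2\qquad\text{and}\qquad 3\bigl(5(d+1)K+n\bigr)/J\le\eta/16.\]
The numerator and denominator of $w$ are less than $q$, so $wu_0$ is admissible. The numbers $K$, $J$ and $q$ are polynomially bounded, so all signal laws and all regular board announcements have polynomial length.

The observer observes the board and $x$. The final tilt is $\kappa^{f(x)}$, where $\kappa=wu_0/\lambda$ satisfies $\eta^2/1024\le\ln\kappa\le\eta^2/256$. So for regular $y$ her likelihood ratio is exactly
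\begin{equation}\label{eq:final}
c(y)\,\kappa^{f(x)}.
\end{equation}
The sampler draws a uniform regular $y$. It outputs the view determined by $(x,y)$, and $\mu_i=c(y)\kappa^i/(1+c(y)\kappa^i)$ for $i=0,1$.

We next bound the evidence in the entire signal profile. Apart from a factor $w^{\pm1}$ in three of the last five counters, the base $v$ of every coin and counter has $|\ln v|\le3/J$. So the log-likelihood ratio of any profile, and hence of any event, has absolute value at most
\[\eta/16+3\cdot(32/\eta)\ln w\le\eta/4.\]
In particular $\tv(P_0,P_1)\le\eta/4$. Under $P_0$ the reading is irregular with probability at most $5d/K+5\eta/32\le\eta/3$. Conditioned on its being regular, $(x,y)$ is uniform by (b). Thus the sampled view is $\eta$-close to the true one under both states.

Finally, the same bound and \eqref{eq:final} place $\ln c(y)$ and $\ln(c(y)\kappa)$ in $[-1/2,1/2]$. The derivative of $e^t/(1+e^t)$ exceeds $1/5$ on this interval. Hence $\mu_1-\mu_0\ge(\ln\kappa)/5\ge\eta^2/6000$.
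\end{proof}

\begin{corollary}
The following hold in the revealed belief model.
\begin{enumerate}
\item Let $\eta\le1/8$ be a fixed power of two. If a randomized polynomial-time algorithm estimates the observer's belief within $\pm\eta^2/13000$ with probability at least $1/2+2\eta$ on every network, then $\pspace=\bpp$.
\item Given a network, a possible history and $1^n$, it is $\pspace$-hard under many-one reductions to decide whether the observer's belief is at most $2^{-n}$ or at least $1-2^{-n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:belief} to a closed formula. For part 1, run the algorithm on a sampled view, and output the $i$ for which $\mu_i$ is nearer to the estimate. This is the value of the formula with probability at least $1/2+\eta$. Repeat and take the majority.

For part 2, take $\eta=1/2$ and fix any regular $y$. Let the observer also see a signal that is uniform under $P_0$ and equals $1$ with probability $1/(c(y)(1+\kappa))<1$ under $P_1$, and let its value be $1$. By \eqref{eq:final}, her likelihood ratio becomes $2/(1+\kappa)$ if the formula is false and $2\kappa/(1+\kappa)$ if it is true. These lie on opposite sides of $1$, at a distance bounded below by an absolute constant. Now let a single observer see this view in each of $O(n)$ disjoint copies of the network. The likelihood ratios multiply, which gives the stated gap.
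\end{proof}

\end{document}
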